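# Kalai's $3^d$ conjecture in dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kalai's $3^d$ conjecture in its first open dimension: every centrally symmetric 5-dimensional polytope has at least $243$ non-empty faces. The bound on faces is deduced from the recently obtained bound on flags.

## 1. Introduction and main theorem

Central symmetry forces a polytope to have many faces, but it is not known exactly how many. In 1989 Kalai [9] proposed the following answer.

**Conjecture 1.1** ($3^d$ conjecture). *Every centrally symmetric $d$-dimensional polytope has at least $3^d$ non-empty faces.*

The bound is attained by the *Hanner polytopes*, which are built from symmetric segments by Cartesian products, free sums and linear isomorphisms. The conjecture is known for simplicial and simple polytopes by Stanley [13], and for Hansen polytopes of split graphs by Freij, Henze, Schmitt and Ziegler [6]. Chambers and Portnoy [3] proved it for unconditional polytopes, and Sanyal and Winter [12] for locally anti-blocking ones. Bohn et al. [2] checked it by computer for 2-level polytopes of dimension at most 7.

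For general polytopes, the best result is that of Sanyal, Werner and Ziegler [11], who settled the dimensions $d\le 4$. They showed that in these dimensions the $f$-vector always dominates that of a Hanner polytope, and also that this stronger statement fails for every $d\geq 5$. The case $d=5$ of Conjecture 1.1 has remained open.

More is known about *flags*, that is, maximal chains of faces. Kalai conjectured that their number $\Phi(P)$ is at least $2^d d!$. This was proved for unconditional polytopes by Faifman, Vernicos and Walsh [5], and for locally anti-blocking polytopes by Chor [4]. The general case follows by combining two recent preprints, the second of which resolves the symmetric Mahler conjecture.

**Theorem 1.2.** *Let $P\subseteq\mathbb R^d$ be a $d$-dimensional polytope with $P=-P$.*

1. (Winter [14, Corollary 2]) $\operatorname{vol}(P)\operatorname{vol}(P^\circ)\le 2^d\,\Phi(P)/(d!)^2$.
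2. (OpenAI [10]) $\operatorname{vol}(P)\operatorname{vol}(P^\circ)\ge 4^d/d!$, *with equality only if $P$ is a Hanner polytope.*

The main theorem of this paper passes from flags to faces in dimension five.

**Theorem 1.3.** *Every centrally symmetric 5-dimensional polytope has at least $3^5=243$ non-empty faces.*

We first reduce this to a combinatorial statement. A 5-dimensional Hanner polytope has exactly 243 non-empty faces. By Theorem 1.2, any other centrally symmetric 5-polytope has more than $2^5\cdot 5!=3840$ flags. So it suffices to prove the following.

**Theorem 1.4.** *Every centrally symmetric 5-dimensional polytope with more than $3840$ flags has at least $243$ non-empty faces.*

This reduction is our only use of Theorem 1.2. The proof of Theorem 1.4 is independent of it and uses no computer. We do not determine whether Hanner polytopes are the only ones with exactly 243 faces.

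## 2. Notations and preliminaries

We write $f_i(P)$ for the number of $i$-faces of $P$, and $f_{ij}(P)$ for the number of incident pairs of an $i$-face and a $j$-face. The number of non-empty faces, including $P$ itself, is $f(P)$. A *ridge* is a face of codimension 2. Names such as $\Delta_2\times\Delta_2$ refer to combinatorial types, where $\Delta_k$ is the $k$-simplex, and *prism* always means $\Delta_1\times\Delta_2$. A 3-polytope with $v$ vertices, $e$ edges and $\varphi$ facets has $4e$ flags, and satisfies $v-e+\varphi=2$ and $\varphi\le 2v-4$.

Centrally symmetric (*cs*) polytopes are full-dimensional and centred at the origin. An antipodal pair of vertices is called a *class*. A proper face contains at most one vertex of each class, so it is determined by the classes it meets and a choice of sign in each. The numbers $f_i$ and $f_{ij}$ that count proper faces of a cs polytope are even.

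### 2.1. Sketch of the proof and plan of the paper

Our method has some resemblance to that of Chor [4]. He sorts the flags of a locally anti-blocking polytope by their signs into groups of at least $d!$ flags each. The flags in a group are lifted from coordinate sections and told apart by a projection along an edge. When there is no surplus, the low-dimensional sections are forced to be special.

A general cs polytope has no distinguished orthants. We sort its flags by their vertex and their facet. In dimension five each group has at least $4!$ flags, and we keep track of the surplus. If $P$ has few faces, the surplus is small (Section 2.3). If $P$ also has many flags, it must then have many facets that are nearly simple and have many vertices.

Such facets impose strong linear relations on the vertices of $P$. In Section 3 we show that certain patterns of relations give 243 faces directly, either by counting faces according to signs or by lifting them from a projection along an edge. In Section 4 we show that otherwise these facets admit very few choices of signs, and so are rare. Section 5 compares the two conclusions.

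Counting faces by sign vectors goes back to [3, 12]. Combining flag-vector inequalities with a geometric study of small polytopes is the approach of [11] in dimension four.

### 2.2. Flags of 4-polytopes and their excess

Let $F$ be a 4-polytope with $n$ vertices and $m$ facets. Each vertex lies in at least $4!$ flags, so the *excess*
$$\sigma(F)=\tfrac18\Phi(F)-3n$$
is non-negative. We also use
$$g(F)=f_{03}(F)-3n-3m+10 .$$
Kalai's rigidity inequality [8] states that $g(F)\ge0$. The two inequalities in the next claim are forms of inequalities of Bayer [1].

**Claim 2.1.** *Write $\sigma=\sigma(F)$ and $g=g(F)$, and let $H$ range over the facets of $F$. Then*
$$2\sigma=2g+4m-20-\sum_H\big(f_0(H)-f_2(H)\big),\tag{1}$$
$$4\sigma\ge 3(g+3m-n-10),\tag{2}$$
$$2\sigma\ge 5g+3m-(n^2-12n+50).\tag{3}$$

*Proof.* Let the vertex figure at $x$ have $v_x$ vertices, $e_x$ edges and $\varphi_x$ facets. Put
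$$A=\sum_x(v_x-4)=2f_1-4n,\qquad B=\sum_x(\varphi_x-4)=f_{03}-4n=g+3m-n-10 .$$
Then $2\sigma=\sum_x(e_x-6)=A+B$. Since $\varphi_x\le 2v_x-4$, we have $B\le 2A$, which gives (2).

By Euler's relation, $f_2=f_1+m-n$. So the sum in (1) equals $f_{03}-2f_2=B-A+2n-2m$, and (1) follows.

A 2-face with $p$ vertices has at least $2(p-3)$ diagonals, and distinct 2-faces share no diagonal. Using $f_{02}=\sum_x e_x=6n+A+B$, we get
$$\binom n2\ge f_1+2(f_{02}-3f_2)=6n-20+2g-\frac A2 .$$
Substituting $A=2\sigma-B$ gives (3). ∎

A 4-polytope with five facets is a simplex, and has $\sigma=g=0$. If it has six facets, its cone is linearly isomorphic to a cone $\{(\xi,\eta,\zeta)\in\mathbb R^6_{\ge0}:\sum\xi_i=\sum\eta_j\}$, where $\xi$ and $\eta$ have at least two coordinates each (see [7, Section 6.1]). This gives four types.

| $F$ | $n$ | $\Phi(F)/8$ | $\sigma(F)$ | $g(F)$ |
|---|---|---|---|---|
| two-fold pyramid over a square | 6 | 20 | 2 | 0 |
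| pyramid over a prism | 7 | 45/2 | 3/2 | 0 |
| $\Delta_1\times\Delta_3$ | 8 | 24 | 0 | 0 |
| $\Delta_2\times\Delta_2$ | 9 | 27 | 0 | 1 |

**Definition 2.2.** A polytope other than a simplex is *truncated* if it has a facet that is a simplex and whose vertices are all simple vertices of the polytope. A 4-polytope is *special* if it is truncated or is $\Delta_2\times\Delta_2$.

For example, the prism and $\Delta_1\times\Delta_3$ are truncated. The following estimate is proved in Appendix A.

**Lemma 2.3.** *A 4-polytope $F$ with $n\le 9$ vertices that is not special satisfies*
$$4\sigma(F)\ge 3(n-5)\qquad\text{and}\qquad 2\sigma(F)\ge 3g(F)+n-5 .$$
*If $F$ is special and $n\le9$, the first inequality fails by at most $12$ and the second by at most $7$.*

### 2.3. Flags of 5-polytopes

For a 5-polytope $P$ we use the following notation throughout:
$$n=f_0,\qquad m=f_4,\qquad N=n+m,\qquad s=f_1+f_3,\qquad u=f_{04}.$$
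A facet $F$ has $n_F$ vertices and $m_F$ facets, so $\sum_F n_F=u$ and $\sum_F m_F=2f_3$. We set $\sigma=\sum_F\sigma(F)$ and $G=\sum_F g(F)$, and let $G^\circ$ be the value of $G$ for the dual polytope.

**Proposition 2.4.** *We have $f(P)=2s+3$ and $\Phi(P)/8=f_{13}=3u+\sigma$. In particular, $N,s,u,\sigma$ are invariant under duality. Moreover,*
$$\sigma\le 3s+18-9N\qquad\text{and}\qquad G+G^\circ=2u+2\sigma-6s+10N .$$

*Proof.* Euler's relation reads $f_2=s+2-N$, which gives $f(P)=2s+3$. Each incident pair of an edge and a ridge lies in 8 flags, so $\Phi(P)=8f_{13}$. Summing the definition of $\sigma(F)$ over the facets gives $f_{13}=3u+\sigma$.

Sum Euler's relation over the ridges, and then do the same for the dual polytope:
$$f_{03}=f_{13}-f_{23}+2f_3,\qquad f_{14}=f_{13}-f_{02}+2f_1 .$$
Summing it over the vertex figures of all facets gives
$$f_{03}+f_{14}=f_{13}+u.$$
Hence $f_{02}+f_{23}=f_{13}-u+2s$.

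A 2-face with $p$ vertices that lies in $q$ ridges belongs to $4pq$ flags, and $(p-3)(q-3)\ge0$. Therefore
$$2f_{13}=\sum pq\ge 3(f_{02}+f_{23})-9f_2=3(f_{13}-u+2s)-9f_2 .$$
That is, $\sigma\le 9f_2-6s=3s+18-9N$.

Finally, $G=2f_{03}-3u-6f_3+10m$ and $G^\circ=2f_{14}-3u-6f_1+10n$. Adding these gives the last identity. ∎

### 2.4. Some properties of centrally symmetric 4-polytopes

**Theorem 2.5** ([11, Theorem 1.1]). *The $f$-vector of a cs 4-polytope $Q$ is componentwise at least one of $(8,24,32,16)$, $(10,28,30,12)$, $(12,30,28,10)$, $(16,32,24,8)$. In particular, $f(Q)\ge81$.*

**Corollary 2.6.** *If a cs 4-polytope $Q$ has ten vertices, then either $f(Q)\ge85$ or $Q$ is a bipyramid over a parallelepiped.*

*Proof.* We have $f(Q)=1+2(f_1+f_3)\equiv1\pmod 4$. So if $f(Q)<85$, the $f$-vector is $(10,28,30,12)$. Each facet has at most five vertices.

Suppose that all 2-faces are triangles. Then the facets are tetrahedra and triangular bipyramids, and $2f_2=60$ forces six of each. This gives $f_{03}=54$ and $g(Q)=-2$, which is impossible.

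So some 2-face has at least four vertices. Its linear span is a hyperplane containing exactly four of the five classes. Thus $Q$ is a bipyramid over a cs 3-polytope with six facets. ∎

## 3. Three configurations that give 243 faces

In this section $P$ is a cs 5-polytope.

**Lemma 3.1.** *If all classes of $P$ but one lie in a linear hyperplane, then $f(P)\ge243$.*

*Proof.* In this case $P$ is a bipyramid over a cs 4-polytope $Q$, so $f(P)=3f(Q)\ge243$. ∎

**Lemma 3.2.** *If the vertices of $P$ lie in four 2-dimensional linear subspaces that contain a common line, then $f(P)\ge243$.*

*Proof.* Choose a basis $z,p_1,\dots,p_4$ of $\mathbb R^5$ such that the $j$-th subspace is spanned by $z$ and $p_j$. In the dual coordinates,
$$P^\circ=\{(t,y_1,\dots,y_4): (t,y_j)\in K_j\text{ for all }j\}$$
for some cs polygons $K_j$. Let $[-T,T]$ be the range of $t$ on $P^\circ$. The slice of $P^\circ$ at $t$ is a box $\prod_j[l_j(t),h_j(t)]$, where $l_j(t)=-h_j(-t)$, and $l_j(t)<h_j(t)$ for $|t|<T$.

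Call $j$ *degenerate* if $l_j(T)=h_j(T)$, and let $r$ be the number of degenerate indices. If $h_j$ is affine on $[-T,T]$, then $h_j-l_j$ is a positive constant. So for degenerate $j$, both $h_j$ and $l_j$ have a breakpoint in $(-T,T)$.

Assign to each point of $P^\circ$ with $|t|<T$ a sign $\varepsilon\in\{-,0,+\}^4$, according to whether $y_j$ is the lower end, an interior point or the upper end of its interval. Every sign occurs. Points with different signs satisfy different sets of defining inequalities with equality, so they lie in the relative interiors of different faces.

If $\varepsilon_j\ne0$ for some degenerate $j$, then the points of sign $\varepsilon$ before, at and after a breakpoint give three different faces. In addition, the slices $t=\pm T$ are faces of $P^\circ$, and are boxes of dimension $4-r$. Altogether,
$$f(P)=f(P^\circ)\ge 3^{4-r}+3\,(81-3^{4-r})+2\cdot3^{4-r}=243 .\qquad∎$$

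The third configuration involves edges whose lines are projectively concurrent.

**Definition 3.3.** Let $F$ be a face of $P$ of dimension $k\in\{3,4\}$. A *pencil* in $F$ consists of a vector $z$ and $k$ disjoint edges $[p_j,p_j']$ of $F$, such that $z,p_1,\dots,p_k$ is a basis of the linear span of $F$ and
$$z=\alpha_jp_j-\beta_jp_j'\qquad\text{with }\alpha_j,\beta_j>0\text{ for all }j .$$

Applying a linear functional that equals 1 on $F$, we see that $\gamma=\alpha_j-\beta_j$ does not depend on $j$. The pencil is *parallel* if $\gamma=0$. In that case all its edges are parallel to $z$.

The linear relations among the $2k$ endpoints are exactly
$$\sum_jt_j(\alpha_jp_j-\beta_jp'_j)=0\qquad\text{with}\quad\sum_jt_j=0.\tag{4}$$
So the minimal dependent sets of endpoints are the unions of two *pairs* $\{p_j,p_j'\}$. The planes spanned by any two pairs meet in the line $\mathbb Rz$.

**Claim 3.4.** *A truncated face $F$ of dimension $k\in\{3,4\}$ has a pencil.*

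*Proof.* Let $S$ be a simplex facet of $F$ with simple vertices $p_1,\dots,p_k$. Choose linear functionals $y_0,\dots,y_k$ on the span of $F$, non-negative on $F$, such that $y_0$ defines $S$ and $y_j$ defines the neighbouring facet that misses $p_j$. Evaluating at the points $p_j$ shows that these functionals are independent. Let $e_0,\dots,e_k$ be the dual basis.

Then $p_j$ is a positive multiple of $e_j$. The edge leaving $S$ at $p_j$ ends at a point $p_j'=\lambda_je_0+\nu_je_j$, with $\lambda_j>0$ and $\nu_j\ge0$. If some $\nu_j$ vanished, the cone over $F$ would be the whole orthant and $F$ would be a simplex. So all $\nu_j$ are positive, and we can take $z=-e_0$. ∎

**Lemma 3.5.** *Suppose that $P$ has a parallel pencil, with either $k=4$ and $n\le18$, or $k=3$ and $n\le16$. Then $f(P)\ge243$.*

*Proof.* Project along $z$, and let $Q$ be the image of $P$, a cs 4-polytope. Call a non-empty face $H$ of $Q$ *thin* if the projection is injective on its preimage in $P$, and *thick* otherwise. For thick $H$, the upper faces and the lower faces of the preimage project to two polyhedral subdivisions of $H$. Let $\theta$ be the number of thin faces. Let $b$ be the total number of these subdivisions, over all thick faces, that are non-trivial.

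We count the faces of $P$ whose relative interior projects into the relative interior of $H$. If $H$ is thin, there is one. If $H$ is thick, we have its preimage, at least one upper face and at least one lower face. A non-trivial subdivision has at least three interior cells, and so adds at least two more. Hence
$$f(P)\ge 3f(Q)-2\theta+2b.\tag{5}$$

If the upper subdivision of $Q$ itself is trivial, then by symmetry all fibres have the same positive length, and $\theta=0$. So $\theta>0$ implies $b\ge2$. Thus (5) proves the lemma whenever $\theta\le2$.

The edges of the pencil project to thick vertices, and a face containing a thick vertex is thick. So if $\theta>2$, then $k=3$, and the two classes outside the pencil project to four thin vertices $\pm w,\pm w'$. Now $Q$ has exactly ten vertices. The thin faces are these four vertices and at most four edges, so $\theta\le8$.

If $f(Q)\ge85$, then (5) gives $f(P)\ge255-16+4=243$. Otherwise $Q$ is a bipyramid over a parallelepiped, by Corollary 2.6. If $w$ or $w'$ is an apex, Lemma 3.1 applies to $P$.

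In the remaining case, $w$ and one of $\pm w'$ are opposite vertices of a quadrilateral face $H$ of $Q$, whose other two vertices are thick. The length of the fibre is therefore not an affine function on $H$, so one of the two subdivisions of $H$ is non-trivial. The same then holds for the two facets of $Q$ containing $H$, and for the antipodes of these three faces. Including the two subdivisions of $Q$, we get $b\ge8$, and (5) gives $f(P)\geq243$. ∎

## 4. Special faces and their signs

In this section $P$ is a cs 5-polytope with $f(P)<243$, so none of the configurations of Section 3 occurs.

**Claim 4.1.** *Suppose that two faces $F,F'$ have pencils on the same $2k$ classes, and that the pencil in $F$ is not parallel. Then $F'=\pm F$.*

*Proof.* By (4), the two pencils have the same pairs of classes and the same line $\mathbb Rz$. Say that $F'$ contains $\varepsilon_jp_j$ and $\varepsilon_j'p_j'$, where $\varepsilon_j,\varepsilon'_j\in\{\pm1\}$. The vector $z$ is a combination of these two vertices with coefficients of opposite signs, so $\varepsilon_j=\varepsilon_j'$.

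Let $\ell$ be a linear functional equal to 1 on $F'$. Then $\ell(z)=\varepsilon_j\gamma$ for every $j$. Since $\gamma\ne0$, all the $\varepsilon_j$ agree. As the endpoints of a pencil span its face, $F'=\pm F$. ∎

**Lemma 4.2.** *If $n=16$, then no facet of $P$ is $\Delta_1\times\Delta_3$, and at most four ridges are prisms.*

*Proof.* A facet $\Delta_1\times\Delta_3$ would have a pencil meeting all eight classes, contrary to Lemma 3.2.

A prism has a pencil on its six classes, which is not parallel by Lemma 3.5. By Claim 4.1, each set of six classes carries at most two prisms. It remains to show that at most two such sets carry a prism.

Choose one vertex from each class. The linear relations among these eight vectors form a 3-dimensional space $L$, and the eight coefficients are linear functionals on $L$. None of these functionals is zero, by Lemma 3.1. We regard them as eight labelled points in a projective plane (the Gale transform).

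Consider a prism. The relations supported on its six classes form a 2-dimensional subspace of $L$. So the two classes that it misses give the same point $D$. By (4), the other six points differ from $D$ and lie two by two on three distinct lines through $D$, according to the pairs of the pencil.

Suppose that three different sets of six classes carry prisms. Their complements $D_1,D_2,D_3$ are double points, and are disjoint as sets of labels. Let $E$ consist of the remaining two labels. Coinciding points lie on the same line through $D_1$, so the pairs of the first pencil are $D_2,D_3,E$. Likewise, the pairs of the second are $D_1,D_3,E$.

These two pencils share two pairs, so they have the same line $\mathbb Rz$. The four planes spanned by $D_1,D_2,D_3,E$ all contain this line, contrary to Lemma 3.2. ∎

We next need coordinates for a facet $F$ of type $\Delta_2\times\Delta_2$. By Section 2.2, we can identify $\mathbb R^5$ with $\{(\xi,\eta)\in\mathbb R^3\times\mathbb R^3:\sum\xi_i=\sum\eta_j\}$ so that the vertices of $F$ are positive multiples of the vectors
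$$v_{ij}=(e_i,e_j),\qquad 1\le i,j\le3.\tag{6}$$
The dependent quadruples among these vectors correspond to the nine 4-cycles of $K_{3,3}$, and they give the nine quadrilateral faces of $F$.

**Lemma 4.3.** *If $n=18$, then at most two facets of $P$ are special.*

*Proof.* First let $F,F'$ be truncated facets. Each has a pencil on eight of the nine classes, and these pencils are not parallel by Lemma 3.5. If they use the same classes, then $F'=\pm F$ by Claim 4.1.

Otherwise they have seven classes in common. In each pencil, these seven form three pairs and one single class. By (4), the three pairs, the line $\mathbb Rz$ and the single class $a$ are the same for both pencils. The partners of $a$ in the two pencils are the two remaining classes, and both lie in the plane spanned by $z$ and $a$. This contradicts Lemma 3.2. So there are at most two truncated facets.

Now let $F$ be a facet of type $\Delta_2\times\Delta_2$. It meets all nine classes. Any eight of them contain only five dependent quadruples, whereas a pencil with $k=4$ contains six. So in this case no facet is truncated.

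Let $F'$ also be a facet of type $\Delta_2\times\Delta_2$. Two vertices of such a facet are adjacent exactly when they lie in two dependent quadruples, and this condition depends only on their classes. So each dependent quadruple of classes gives a quadrilateral in $F$ and one in $F'$, with diagonals in the same classes.

The linear relation among the vertices of a quadrilateral is positive on one diagonal and negative on the other. Hence these two quadrilaterals are equal or antipodal. Any two vertices of $F$ lie in a common quadrilateral, so $F'=\pm F$. ∎

**Lemma 4.4.** *If $n=20$, then a facet $F$ of type $\Delta_2\times\Delta_2$ shares a ridge with at most one other facet of this type.*

*Proof.* Use the coordinates (6), and let $\pm w$ be the class that $F$ misses. Let $F'$ be a neighbouring facet of the same type, say across the prism $\xi_3=0$.

The vertices of $F'$ are positive multiples of vectors $v'_{ij}$ such that $v'_{ij}-v'_{ik}$ does not depend on $i$. We may label them so that $v'_{ij}$ is a positive multiple of $v_{ij}$ for $i=1,2$. The linear relation on a quadrilateral is unique up to scale, so these six multiples are equal, and we may take them to be 1. Thus
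$$v'_{3j}-v'_{3k}=(0,e_j-e_k).$$

The three vertices of $F'$ outside $F$ belong to distinct classes that do not meet the common prism. So at least two of them are antipodal to vertices of $F$, say
$$v'_{3j}=-\lambda(e_3,e_a),\qquad v'_{3k}=-\lambda'(e_3,e_b),\qquad\lambda,\lambda'>0 .$$
Subtracting gives $\lambda=\lambda'=1$, $a=k$ and $b=j$. The third vector is then
$$v'_{3l}=-(e_3,\ e_j+e_k-e_l).$$
It is not proportional to any vector in (6), so it is proportional to $w$. Therefore $\xi_1$ and $\xi_2$ are the only coordinates of $w$ that vanish. This shows that $w$ determines the ridge $F\cap F'$. ∎

## 5. Proof of the main theorem

Assume that Theorem 1.4 fails, and let $P$ be a cs 5-polytope with $\Phi(P)>3840$ and $f(P)<243$. The same holds for $P^\circ$, so we may assume that $n\le m$.

Since $s$ and $f_{13}$ are even, we have $s\le118$ and $f_{13}\ge482$. Proposition 2.4 gives
$$3u+\sigma\ge482,\tag{7}$$
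$$0\le\sigma\le372-9N,\tag{8}$$
$$G+G^\circ\ge2u+2\sigma+10N-708.\tag{9}$$
By (7) and (8), $3u\ge 9N+110$. As $u$ and $N$ are even,
$$N\le40\qquad\text{and}\qquad u\ge3N+38.\tag{10}$$

Every facet has at most $n/2$ vertices, so $u\le nm/2$. With (10), this gives $(n-6)(m-6)\ge112$. The remaining possibilities are:

- $n=12$ and $m\ge26$;
- $n=14$ and $m\ge20$;
- $n\in\{16,18\}$ and $m\ge18$;
- $n=m=20$.

By Lemma 3.1, every ridge has at most $n/2-2$ vertices. Note also that a 3-polytope $H$ with at most six vertices has $f_0(H)\le f_2(H)$, except for the prism, which has $f_0(H)-f_2(H)=1$.

**Case $n\le14$.** Ridges have at most five vertices, so (1) gives $\sigma(F)\ge2m_F-10$ for every facet $F$. We have $n_F\le7$, and $F$ is not a pyramid over a prism. So $m_F\ge n_F$ by the table in Section 2.2. Summing and using (10),
$$\sigma\ge2(u-5m)\ge6n-4m+76 .$$
By (8), it follows that $15n+5m\le296$. But $15n+5m\geq310$ in both remaining possibilities with $n\le14$.

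**Case $n=18$.** By Lemmas 2.3 and 4.3,
$$4\sigma\ge3(u-5m)-24\qquad\text{and}\qquad 3G\le2\sigma-(u-5m)+14.\tag{11}$$
The first inequality and (10) give $4\sigma\ge252-6m$, while (8) gives $\sigma\le210-9m$. Hence $m=18$, and $u\ge146$.

The second inequality in (11) now applies to both $P$ and $P^\circ$, so
$$3(G+G^\circ)\le4\sigma-2u+208 .$$
By (9), the left side is at least $6u+6\sigma-1044$. Thus $8u+2\sigma\le1252$. On the other hand, by (7),
$$8u+2\sigma=2u+2(3u+\sigma)\ge292+964=1256,$$
a contradiction.

**Case $n=16$.** Facets have at most eight vertices, and none is $\Delta_1\times\Delta_3$ by Lemma 4.2. By the table, every facet satisfies
$$6m_F-30\ge4(n_F-5),$$
except that a pyramid over a prism falls short by 2. By Lemma 4.2 there are at most four prisms, and hence at most eight such pyramids.

Multiply (1) by $3/2$ and sum over the facets. Each ridge has at most six vertices and is counted twice, so
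$$3\sigma\ge3G+4(u-5m)-2\cdot8-3\cdot4.\tag{12}$$
Together with $G\ge0$ and (10), this gives $3\sigma\ge316-8m$, while (8) gives $\sigma\le228-9m$. Hence $m=18$, and $u\ge140$.

Now $P^\circ$ has 18 vertices and 16 facets, so Lemmas 2.3 and 4.3 give $3G^\circ\le2\sigma-u+94$. By (12), $3G\le3\sigma-4u+388$. Comparing with (9),
$$6u+6\sigma-1104\le 3(G+G^\circ)\le5\sigma-5u+482 .$$
Thus $11u+\sigma\le1586$. On the other hand, by (7),
$$11u+\sigma=8u+(3u+\sigma)\ge1120+482=1602,$$
a contradiction.

**Case $n=m=20$.** The numbers $f_1$ and $f_3$ are even and their sum is at most 118. Passing to $P^\circ$ if necessary, we may assume that $f_3\le58$, so $\sum_Fm_F\le116$.

Let $x$ be the number of facets of type $\Delta_2\times\Delta_2$. Each has six ridges, and by Lemma 4.4 it shares at least five of them with facets of other types. Hence $5x\le116-6x$, so $x\le10$.

By (8), $\sigma\le12$. Antipodal facets have equal excess, so $\sigma(F)\le6$ for every facet. We claim that
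$$3n_F+\sigma(F)\le9m_F-30+\tfrac12\sigma(F),$$
except that 3 must be added to the right side when $F$ is $\Delta_2\times\Delta_2$. For $m_F=5$ both sides equal 15, and for $m_F=6$ the claim is read from the table. For $m_F\ge7$ it follows from $n_F\le10$ and $\sigma(F)\le6$. Summing over the 20 facets,
$$3u+\sigma\le9\cdot116-600+6+3x\le480 ,$$
which contradicts (7).

This proves Theorem 1.4, and with it Theorem 1.3. ∎

## Appendix A. The estimate for 4-polytopes with at most nine vertices

We prove Lemma 2.3. Here $n,m,\sigma,g$ refer to the 4-polytope $F$, and $A,B$ are as in the proof of Claim 2.1. The two inequalities to be checked are
$$4\sigma\ge3(n-5)\qquad\text{and}\qquad2\sigma\ge3g+n-5 .$$

**At most six facets.** Both inequalities hold for the simplex and for the first two rows of the table. They fail by 9 and 3 for $\Delta_1\times\Delta_3$, and by 12 and 7 for $\Delta_2\times\Delta_2$. Both of these polytopes are special.

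**$m\ge7$ and $n\le8$.** By (2), $4\sigma\ge3(11-n)\ge3(n-5)$. Since $n^2-12n+50\le18$ for $5\le n\le 8$, inequality (3) gives $2\sigma\ge5g+3\ge3g+n-5$.

**$m\ge8$ and $n=9$.** By (2), $4\sigma\ge3(g+5)$. This gives the first inequality, and also the second when $g\le2$. When $g\ge2$, inequality (3) gives $2\sigma\ge5g+1\ge3g+4$.

**$m=7$ and $n=9$.** If $F$ is a pyramid, its base has 8 vertices, 6 facets and 12 edges. Then $\sigma=3$ and $g=0$, and both inequalities hold.

Otherwise every vertex lies in four or five facets, and exactly $B=g+2$ vertices lie in five. The vertex figure of such a vertex is either a square pyramid, which contributes 1 to $\sigma$, or a prism, which contributes $3/2$. The number of square pyramids is even, because $A=2f_1-4n$ is even.

- If $g\ge2$, then $\sigma\ge4$, which gives the first inequality. The dual polytope has 7 vertices, 9 facets, the same $g$, and excess $\sigma+6$. Applying (3) to it gives $2\sigma\ge5g\ge3g+4$.
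- If $g=1$, then $\sigma\ge7/2$, and both inequalities hold.
- If $g=0$, then $\sigma\in\{2,3\}$. The second inequality holds. The first fails only when $\sigma=2$, and then it fails by 4.

It remains to show that $F$ is truncated when $g=0$ and $\sigma=2$. Here $A=2$, so $f_1(F)=19$ and $f_2(F)=17$. The dual polytope therefore has 7 vertices and 17 edges, and its facets are two square pyramids and seven tetrahedra. The two pyramids must share their square. Let $y,y'$ be their apexes, and let $x$ be the seventh vertex. The pyramids account for 12 edges, and each of the other five either is $yy'$ or contains $x$.

Suppose that $yy'$ is not an edge. Then $x$ has degree 5. Both $y$ and $y'$ are adjacent to $x$, since the edges at a vertex span four dimensions. So some vertex $t$ of the square is not adjacent to $x$, and has degree 4. Its vertex figure is a tetrahedron, so the edges $ty$ and $ty'$ lie in a common 2-face. All 2-faces other than the square are triangles, so $yy'$ is an edge after all.

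Hence $yy'$ is an edge and $x$ has degree 4. All facets containing $x$ are tetrahedra. So the facet of $F$ dual to $x$ is a tetrahedron with simple vertices, and $F$ is truncated. ∎
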